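\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathsf d}
\newcommand{\en}{\mathsf e}
\newcommand{\nn}{\mathsf n}

\begin{document}
\title[Sharp propagation profile in any dimension]{Sharp propagation profile for free boundary problems in time-dependent environment and any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spreading solutions of
\[u_t-\Delta u=f(t,u)\quad\text{for }t>0,\ x\in\Omega(t)\subset\R^N,\]
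where $\partial\Omega(t)$ moves by the Stefan condition. For $N=1$ and a time-periodic, nondegenerate monostable $f$, Du and Ma proved convergence to a unique semi-wave. We remove the periodicity, the nondegeneracy and the restriction on the dimension, and we also allow combustion and bistable terms. For $N=1$ the front converges exponentially fast. For $N\ge2$, with no symmetry assumed, the free boundary is $|x|=R(t)+s(x/|x|)+O(1/t)$, where $R$ solves an ordinary differential equation determined by the semi-wave and $s$ is a $C^\infty$ function. The order of the error is optimal. In the periodic case this gives the logarithmic shift and a universal term of order $t^{-1}\log t$.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper determines the long-time position and shape of the spreading front in the model
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=f(t,u),&t>0,\ x\in\Omega(t),\\
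u=0,\quad u_t=\mu(t)|\nabla u|^2,&t>0,\ x\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x),&x\in\Omega_0.
\end{cases}
\end{equation}
Here $\Omega_0\subset\R^N$ is bounded and open, and $u_0\in C(\overline\Omega_0)$ is positive in $\Omega_0$ and zero on $\partial\Omega_0$. Any constant diffusion rate can be reduced to $1$ by rescaling $x$. If $N=1$ we take $\Omega_0$ to be an interval and $u_0\in C^2(\overline\Omega_0)$. Then $\Omega(t)=(g(t),h(t))$, with $g'=-\mu u_x(t,g)$ and $h'=-\mu u_x(t,h)$.

We always assume that, for some $\alpha\in(0,1)$,
\begin{equation}\label{smooth}
\begin{cases}
\mu\in C^{1+\alpha/2}(\R)\text{ with finite norm, and }\inf\mu>0;\\
\text{for $u$ in bounded subsets of $[0,\infty)$, $f(\cdot,u)$ is bounded in $C^{\alpha/2}(\R)$,}\\
\text{and $f_u$ is bounded and continuous in $u$ uniformly in $t\in\R$.}
\end{cases}
\end{equation}
Two sign conditions will be used. The second is needed only to construct the semi-wave.
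\begin{itemize}
\item[$(\mathbf{f_s})$] (Weak stability of $1$) $f(t,0)=0$, and there is $u_*<1$ such that $(1-u)f(t,u)\ge0$ for $u\ge u_*$.
\item[$(\mathbf{f_t})$] (Threshold type) There is $\vartheta\in[0,1)$ such that $f\le0$ for $0\le u\le\vartheta$, while $f_*(u):=\inf_tf(t,u)$ is positive on $(\vartheta,1)$ and $\int_0^1f_*>0$.
\end{itemize}
The choice $\vartheta=0$ is the monostable case. The choice $\vartheta>0$ includes combustion terms and bistable terms with a fixed threshold.

Extend $u$ by zero and put $\en[u]=\mu u+\mathbf 1_{\{u>0\}}$. By a solution of \eqref{P} we mean a continuous $u\ge0$ with the given initial value and with bounded support on bounded time intervals, such that $\en[u]\in C([0,\infty);L^1)$ and
\begin{equation}\label{weak}
\partial_t\en[u]=\mu\Delta u+\mu f(t,u)+\mu'u
\end{equation}
in distributions. This is the weak formulation of Du and Guo \cite{DG}, written for time-dependent coefficients, and $\Omega(t)=\{u(t,\cdot)>0\}$. Classical solutions, such as the one-dimensional and radial ones, satisfy it. We take the solution as given and use only this definition; uniqueness follows from Lemma \ref{comp}. A solution is \emph{spreading} if $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$.

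In a homogeneous environment the model goes back to Du and Lin \cite{DLin}, and the three classical types of nonlinearity were treated by Du and Lou \cite{DLou}. Du, Matsuzawa and Zhou proved convergence to the semi-wave for $N=1$ in \cite{DMZ1}, and for radial solutions in \cite{DMZ2}, where the radius is $c^*t-c_N\log t+\hat h+o(1)$. Without symmetry, Du, Matano and Wang \cite{DMW} showed that the free boundary becomes smooth and stays in an annulus of bounded width.

In a time-periodic environment, Du, Guo and Peng \cite{DGP} found the semi-wave and the radial spreading speed for $f=u(a(t)-b(t)u)$. Almost periodic KPP terms were studied in \cite{LLS,LZ}. The work closest to ours is that of Du and Ma \cite{DM}. They take $N=1$, a constant $\mu$ and a periodic monostable $f$ with
\begin{equation}\label{nondeg}
\overline{f_u(\cdot,0)}>0>\overline{f_u(\cdot,1)},
\end{equation}
where a bar denotes the mean over a period. They construct a unique periodic semi-wave and prove, without a rate, that every spreading solution converges to it. They leave the radial problem in higher dimensions for future work.

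To state our results, consider
\begin{equation}\label{SW}
\begin{cases}
\Psi_t-\Psi_{zz}+k(t)\Psi_z=f(t,\Psi),\quad0\le\Psi\le1,&t\in\R,\ z>0,\\
\Psi(t,0)=0,\quad\mu(t)\Psi_z(t,0)=k(t),&t\in\R,\\
\Psi(t,z)\to1\text{ as }z\to\infty,&\text{uniformly in }t\in\R.
\end{cases}
\end{equation}
A \emph{semi-wave} is a classical solution $(k,\Psi)$ with $\Psi_z\ge0$ and $0<\inf k\le\sup k<\infty$. We write $K(t)=\int_0^tk$ and $\nu=\frac12\inf k$.

\begin{theorem}\label{T1}
Assume \eqref{smooth} and $(\mathbf{f_s})$.
\begin{itemize}
\item[(i)] If $(\mathbf{f_t})$ holds, a semi-wave exists.
\item[(ii)] If a semi-wave exists, it is the only classical solution of \eqref{SW}, and $\Psi_z>0$. In particular it has every period that $f$ and $\mu$ have in common.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{smooth} and $(\mathbf{f_s})$, and let $(k,\Psi)$ be a semi-wave. Let $N=1$ and let $u$ be a spreading solution. Then there are $h^*\in\R$ and $C,\omega_0>0$ such that, for large $t$,
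\begin{gather*}
|h(t)-K(t)-h^*|+|h'(t)-k(t)|\le Ce^{-\omega_0t},\\
|u(t,x)-\Psi(t,h(t)-x)|\le Ce^{-\omega_0t}e^{\nu(h(t)-x)}\quad\text{for }0\le x\le h(t).
\end{gather*}
The last difference also tends to zero uniformly on $[0,h(t)]$, and it does so exponentially under the hypotheses of \cite{DM}. The symmetric statements hold on $[g(t),0]$.
\end{theorem}

In higher dimensions curvature slows the front. The effect is measured by the function $\kappa(t)$ in the linear problem
\begin{equation}\label{cell}
\begin{cases}
\chi_t-\chi_{zz}-\big(2\Psi_{zz}/\Psi_z-k\big)\chi_z=1-\kappa(t),&t\in\R,\ z>0,\\
\chi(t,0)=0,\quad k(t)\chi_z(t,0)=\kappa(t),&t\in\R.
\end{cases}
\end{equation}
Lemma \ref{Lcell} constructs a solution, independent of $N$, with $0<\inf\kappa\le\sup\kappa<\infty$. Fix a solution of
\begin{equation}\label{R}
R'=k(t)-(N-1)\frac{\kappa(t)}R,\qquad t\ge0,
\end{equation}
with $R(0)$ so large that $R'\ge\nu$.

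\begin{theorem}\label{T3}
Assume \eqref{smooth} and $(\mathbf{f_s})$, and let $(k,\Psi)$ be a semi-wave. Let $N\ge2$ and let $u$ be a spreading solution. For large $t$ we have $\Omega(t)=\{r\theta:\theta\in\Sp,\ 0\le r<\rho(t,\theta)\}$, and there is $s\in C^\infty(\Sp)$ such that
\begin{gather}
|\rho(t,\theta)-R(t)-s(\theta)|\le C/t,\label{main}\\
|u(t,r\theta)-\Psi(t,\rho(t,\theta)-r)|\le Ct^{-1}e^{\nu(\rho(t,\theta)-r)}\quad\text{in }\Omega(t).\label{prof}
\end{gather}
The left side of \eqref{prof} also tends to zero uniformly in $\Omega(t)$. If $f$ and $\mu$ have a common period, then $0<\bar\kappa<1$ and, after adding a constant to $s$,
\begin{equation}\label{per}
\rho(t,\theta)=K(t)-c_N\log t+s(\theta)+\frac{c_N^2}{\bar k}\,\frac{\log t}t+O\Big(\frac1t\Big),\qquad c_N=\frac{(N-1)\bar\kappa}{\bar k}.
\end{equation}
\end{theorem}

Thus the conclusions of \cite{DM} on existence, uniqueness and convergence need neither periodicity nor \eqref{nondeg}. The model of \cite{DGP} is covered too: dividing $u$ by the positive periodic state $p(t)$ turns $f$ into $bp\,u(1-u)$ and $\mu$ into $\mu p$. In the autonomous case, multiplying \eqref{cell} by $\Psi_z^2e^{-kz}$ and integrating gives
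\[\kappa^{-1}=1+k\Big/\Big(\mu^2\int_0^\infty\Psi_z^2e^{-kz}\,dz\Big),\]
which recovers the coefficient of \cite{DMZ2}. Even in that case we know of no earlier proof that $\rho-R$ converges for nonradial data.

The error in \eqref{main} is optimal. If a radial spreading solution has radius $h(t)$, its translate by $x_0\ne0$ has
\[\rho(t,\theta)=h(t)+x_0\cdot\theta-\frac{|x_0|^2-(x_0\cdot\theta)^2}{2h(t)}+O(t^{-3}),\]
so no function of $t$ in place of $R$ gives an error $o(1/t)$.

For the autonomous bistable Cauchy problem, direction-dependent shifts were found for nearly radial data by Yagisita \cite{Y} and Roussier \cite{Ro}, and for general data by Roquejoffre and Roussier-Michon \cite{RR}. The shift in \cite{RR} is Lipschitz, and the authors ask whether it is $C^2$. Theorem \ref{T3} answers the corresponding question for \eqref{P}. We make no claim about the Cauchy problem, and we do not classify the initial data that spread.

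Section 2 constructs the semi-wave and solves \eqref{cell}. Section 3 proves a contraction estimate and deduces Theorems \ref{T1}(ii) and \ref{T2}. Its barriers are of Fife--McLeod type \cite{FM}, with an exponential weight in the spirit of Sattinger \cite{Sa}; the weight is what makes \eqref{nondeg} unnecessary. The contraction adapts Chen's squeezing method \cite{C}, and carries a Harnack gain to the free boundary as in \cite{DS}. Section 4 proves Theorem \ref{T3}. It uses interface expansions of arbitrary order, as in \cite{dMS}, and feeds the shifts produced by the contraction into a heat equation on the sphere. No regularity theory for the free boundary is needed.

For a different boundary condition, which keeps a positive density at the front, we refer to \cite{DMaW} for the periodic one-dimensional problem and to \cite{CCTZ} for the autonomous radial one.

\section{Existence of the semi-wave and of the curvature coefficient}

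\subsection{Proof of Theorem \ref{T1}(i)}
We obtain the semi-wave as a limit of one-dimensional solutions.

\textbf{Step 1.} \emph{The approximating solutions.}
Fix $p\in(\vartheta,1)$ with $\int_0^pf_*>0$. Then $\int_u^pf_*>0$ for $0\le u<p$. Solve $\varphi''-c_0\varphi'+f_*(\varphi)=0$ backward from $\varphi=p$, $\varphi'=0$. For $c_0=0$, and hence for small $c_0>0$, the solution reaches $0$ monotonically, with slope bounded away from zero. So for some $c_0>0$ we get an increasing $\varphi$ on an interval $[0,l_0]$ with $\varphi(0)=0$, $\varphi(l_0)=p$, $\varphi'(l_0)=0$ and $\varphi'(0)\inf\mu\ge c_0$. Extend it by $0$ and $p$. Then $\varphi(y+c_0t-|x|)$ is a lower solution as long as $y+c_0t\ge l_0$.

Put $\mu_1=\sup\mu$ and $l=2\mu_1/c_0$. Fix an even initial function, nonincreasing in $|x|$ and positive on $[-l,l]$, with $\varphi(l_0-|x|)\le u_0\le1$. Let $(u,-h,h)$ be the classical solution starting from it at time $-n$. It exists globally by \cite{DDL}, since $\mu u$ solves a problem with constant Stefan coefficient. The function $v(t,z)=u(t,h(t)-z)$ satisfies
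\[v_t-v_{zz}+h'v_z=f(t,v),\qquad0\le v\le1,\qquad v_z\ge0\quad(0\le z\le h).\]
Comparison with $2Az-A^2z^2$ on $[0,1/A]$ for large $A$, as in \cite{DLin}, gives $0\le h'\le C$. All constants in this proof are independent of $n$.

For small $\eta,\eta'>0$ there are $S_1,S_2$ such that
\begin{equation}\label{grow}
u(t,x_0)\ge\vartheta+\eta\quad\Longrightarrow\quad u(t+S_1,x)\ge1-\eta'\ \text{ for }|x|\le x_0-S_2.
\end{equation}
Indeed, choose $S_1$ so that the solution of $w'=f_*(w)$, $w(0)=\vartheta+\eta$, exceeds $1-\eta'$ at time $S_1$. Then compare $u$ with the Dirichlet problem for $f_*$ on $[x-S_2,x+S_2]$ with $S_2$ large.

\textbf{Step 2.} \emph{The front has bounded width.}
Let $y(t)\ge l_0$ be the largest $y$ with $u(t,\cdot)\ge\varphi(y-|\cdot|)$. Then $y(t)-c_0t$ is nondecreasing. We show that $h-y\le C$.

When $v(t,l)\le\vartheta+\eta$ we have $f(t,v)\le C\eta$ on $[0,l]$, and so
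\[\frac d{dt}\int_0^lv\,\Big(1-\frac zl\Big)dz\le-\frac{h'}{\mu_1}+\frac1l+Cl\eta\le\frac{c_0-h'}{\mu_1}\]
for a fixed small $\eta$. On any time interval where $v(t,l)\le\vartheta+\eta$, the function $h-c_0t$ therefore increases by at most $\mu_1l$.

Given $t\ge S_1-n$, let $t_1$ be the last time in $[-n,t-S_1]$ with $v(t_1,l)\ge\vartheta+\eta$, or $t_1=-n$ if there is none. By \eqref{grow}, $y(t_1+S_1)\ge h(t_1)-C$. Hence
\[h(t)\le h(t_1)+c_0(t-S_1-t_1)+C\le y(t)+C.\]

\textbf{Step 3.} \emph{The limit.}
By Step 2, $u\ge p$ for $|x|\le h(t)-C$. By \eqref{grow} and the bound on $h'$, for each $\eta'>0$ there is $z'$ with $v\ge1-\eta'$ for $z'\le z\le h(t)$. The $L^p$ estimates bound $h'=\mu v_z(t,0)$ in $C^{\alpha/2}$, and then the Schauder estimates apply. Since $h(t)\ge c_0(t+n)$, a subsequence of $(h',v)$ converges to a solution $(k,\Psi)$ of \eqref{SW} with $\Psi_z\ge0$ and $0\le k\le C$.

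Finally, $\Psi$ solves a linear equation with bounded coefficients, and $\Psi(t,z')\ge1/2$ for some $z'$ and all $t$. The Harnack inequality and the Hopf lemma give $\inf k>0$ (compare \cite{LZ}). \qed

\subsection{Estimates for the semi-wave}
From now on we assume only \eqref{smooth}, $(\mathbf{f_s})$ and the existence of a semi-wave. By the estimates just used, $\Psi$ is bounded in $C^{1+\alpha/2,2+\alpha}(\R\times[0,\infty))$. Condition $(\mathbf{f_s})$ gives $f_u(t,1)\le0$. With $\omega=\nu^2/4$, we can thus fix $0<\delta_*<\min\{1/8,1-u_*\}$ and $M>0$ such that
\begin{equation}\label{const}
k\nu-\nu^2\ge4\omega,\qquad f_u\le\omega\ \text{ for }|u-1|\le2\delta_*,\qquad\Psi\ge1-\delta_*/2\ \text{ for }z\ge M.
\end{equation}
Throughout, $\zeta$ is a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

Let $\cS$ be the algebra of functions $F(t,z)$ with the following property: for each $\eta>0$ there are $\gamma\in(0,1)$ and $C$ such that $\|F\|_{C^{\gamma/2,\gamma}(\R\times[0,z])}\le Ce^{\eta z}$ for all $z\ge1$. We write $O_*(a)$ for a quantity bounded by $C_\eta ae^{\eta z}$ for every $\eta>0$.

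\begin{lemma}\label{Lbeta}
We have $\Psi_z\ge ce^{-Cz}$ with $c>0$, and $\beta:=\Psi_{zz}/\Psi_z\in\cS$.
\end{lemma}
\begin{proof}
Since $\inf k>0$, $\Psi_z$ has a positive lower bound on some strip $0\le z\le2z_0$. Put $\zeta_0=\zeta(z/z_0-1)$ and $v=(1-\zeta_0)\Psi_z+\zeta_0$, and regard $v$ as a function of $t$ and $x=K(t)-z\in\R$. It is bounded and nonnegative, it equals $1$ for $x\ge K(t)$, and $|v_t-v_{xx}|\le Cv$. If $G_a$ is the heat kernel at time $a$, then
\[G_a*v(t-a)\le e^{Ca}v(t).\]
Taking $a=z$ gives $v\ge e^{-Cz}\int_z^\infty G_z\ge ce^{-C'z}$.

Next we use H\"older's inequality as in \cite{BHR}. For $p>1$ and $0<a\le1$,
\[|G_a'|*v(t-a)\le C_pa^{-1/2}\big(G_a*v(t-a)\big)^{1/p}\le C_pa^{-1/2}v(t)^{1/p}.\]
Duhamel's formula on $[t-1,t]$ yields $|v_x|\le C_pv^{1/p}$. Taking $p$ close to $1$ gives $\beta=O_*(1)$. Also $\|\beta\|_{C^{\alpha/2,\alpha}(\R\times[0,z])}\le Ce^{Cz}$. Interpolation between these bounds gives $\beta\in\cS$.
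\end{proof}

\subsection{The linear problem}
Set $b=2\beta-k$ and $\cL=\partial_t-\partial_{zz}-b\,\partial_z$. The equation for $\Psi$ at $z=0$ gives $b(t,0)=k(t)$.

\begin{lemma}\label{Lcell}
For $F(t,z)$ and $B(t)$ in $\cS$ there are $\chi(t,z)$ and $\kappa(t)$ such that $\kappa,\chi,\chi_t,\chi_z,\chi_{zz}\in\cS$ and
\[\cL\chi+\kappa=F,\qquad\chi(t,0)=0,\qquad\kappa-k\chi_z(t,0)=B.\]
For $(F,B)=(1,0)$, which is \eqref{cell}, the solution constructed has $\inf\kappa>0$. If in addition the semi-wave is periodic, so is this solution, and $\bar\kappa<1$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{A weight.}
Differentiating the equation for $\Psi$ shows that
\[\cL(e^{\nu z}/\Psi_z)=\big(k\nu-\nu^2-f_u(t,\Psi)\big)e^{\nu z}/\Psi_z.\]
By \eqref{const}, if first $\lambda$ and then $A$ are large, the function $V=e^{\nu z}/\Psi_z+A(1-e^{-\lambda\min\{z,M\}})$ satisfies
\[\cL V\ge\omega'V,\qquad ce^{\nu z}\le V\le Ce^{Cz}\]
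for some $\omega'>0$. The differential inequality holds in the strong sense for $z\ne M$, and the corner at $z=M$ is concave. So it holds in the viscosity sense. By concavity, $\cL V^\eta\ge\eta\omega'V^\eta$ for $0<\eta<1$.

\textbf{Step 2.} \emph{Approximation.}
On $(-n,n)\times(0,n')$ let $P$ be the weak solution of
\[P_t=(P_z+bP+F)_z,\qquad(P_z+bP+F)|_{z=0}=kP(t,0)+B,\qquad P|_{z=n'}=P|_{t=-n}=0.\]
It is bounded and H\"older continuous. Then $\chi=\int_0^zP$ and $\kappa=kP(t,0)+B$ solve the required equations, classically for $t>-n$. The function $Y=\chi+\int_{-n}^t\kappa$ satisfies
\[\cL Y=F,\qquad(Y_t-kY_z)|_{z=0}=B,\qquad Y_z|_{z=n'}=0.\]
Hence $|Y|\le2n\sup_{z\le n'}(|F|+|B|)$.

Fix $\eta\in(0,1)$ and consider $\pm\big(Y(t,z')-Y(t,z)\big)-C_\eta V^\eta(t,z')$ for $0\le z\le z'\le n'$. It is negative for $t=-n$, for $z=z'$, and for $z'=n'$ if $n'$ is large in terms of $n$ and $\eta$. Suppose it has a positive maximum. Varying $(t,z')$ gives there
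\[\pm\big(F(t,z')-Y_t(t,z)\big)\ge C_\eta\eta\omega'V^\eta(t,z').\]
Varying $z$ gives $\mp Y_t(t,z)\le|F(t,z)|+|B(t)|$, by the equation if $z>0$ and by the boundary condition if $z=0$. These inequalities are incompatible for a large $C_\eta$ independent of $n,n'$. Taking $z=0$, we get $|\chi|\le C_\eta V^\eta$.

The boundary $L^p$ estimate for $\cL\chi=F-\kappa$ and interpolation give $|\chi_z(t,0)|\le\varepsilon\sup|\kappa|+C_\varepsilon$ for any $\varepsilon>0$. So $\kappa$ is uniformly bounded, and then uniformly H\"older continuous. Let $n'\to\infty$ and then $n\to\infty$ along subsequences. The limit solves the problem and $\chi=O_*(1)$. Schauder estimates on cylinders of radius $e^{-\eta z}$ put $\chi$ and its derivatives in $\cS$.

\textbf{Step 3.} \emph{The case $(F,B)=(1,0)$.}
By the weak maximum principle, $P$ is nonnegative and increases with $n$ and $n'$. So the limit does not depend on the sequences of real numbers $n,n'$, and it has every period of the semi-wave. The equation at $z=0$ gives $\chi_{zz}(t,0)=-1$, so $\chi_{zz}\le-1/2$ on a fixed strip $[0,z_0]$. Since $\chi_z(t,z_0)\ge0$, we obtain $\kappa\ge kz_0/2$.

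In the periodic case suppose $\bar\kappa\ge1$, and put $\hat Y=\chi+\int_0^t(\kappa-1)$. Then $\cL\hat Y=0$, and there is $t_0$ with $\hat Y(t,0)\le\hat Y(t_0,0)$ for all $t\le t_0$. Comparing with $\hat Y(t_0,0)+\varepsilon e^{-\omega't}V$ and letting $\varepsilon\to0$ gives $\chi(t_0,\cdot)\le0$. This contradicts $\chi_z(t_0,0)>0$.
\end{proof}

Below, $(\chi,\kappa)$ always denotes the solution of \eqref{cell} from Step 3.

\section{Upper and lower bounds, and the one-dimensional profile}

In this section $N\ge1$, $\mathbb S^0=\{\pm1\}$, and $u$ is a spreading solution. Upper and lower solutions are continuous functions $v\ge0$, with $\en[v]$ continuous in $t$ with values in $L^1_{\rm loc}$, that satisfy \eqref{weak} with $\ge$ and $\le$ respectively. We begin with two standard facts. The first is proved by the classical duality argument (see \cite{DG}), and the second by the reflection argument of \cite{J,DMW}.

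\begin{lemma}\label{comp}
Let $O$ be a bounded smooth open set, and let $v,w$ be a lower and an upper solution in $[t_0,t_1]\times\overline O$. If $v\le w$ on the parabolic boundary, then $v\le w$.
\end{lemma}
\begin{proof}
Put $E=e^{\lambda t}(\en[v]-\en[w])$. Then $e^{\lambda t}\mu(v-w)=aE$ with $0\le a\le1$, and $E_t\le\Delta(aE)+2\lambda E^+$ if $\lambda$ is large. Choose smooth $a_n\ge1/n$ with $\|a_n-a\|_{L^2}\le C/n$. For $t'\le t_1$ and $\psi\in C_c^\infty(O)$ with $0\le\psi\le1$, solve
\[\varphi_t+a_n\Delta\varphi=0,\qquad\varphi|_{\partial O}=0,\qquad\varphi(t')=\psi.\]
Then $0\le\varphi\le1$ and $\iint a_n(\Delta\varphi)^2\le C_\psi$. The function $\varphi$ is an admissible test function because $aE$ is continuous and nonpositive on $\partial O$. We get
\[\int E(t')\psi\le2\lambda\int_{t_0}^{t'}\!\!\int E^++\int_{t_0}^{t'}\!\!\int E(a-a_n)\Delta\varphi.\]
The last term is $O(n^{-1/2})$. Let $n\to\infty$, take the supremum over $\psi$, and apply Gronwall's inequality.
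\end{proof}

\begin{lemma}\label{refl}
If $\Omega_0\subset B_{L/2}$, then $u(t,r\theta)\le u(t,r'\theta')$ whenever $r\ge2L$ and $0\le r'\le r-L|\theta-\theta'|$.
\end{lemma}
\begin{proof}
We have $|r\theta-r'\theta'|\le r-r'+\frac12(r+r')|\theta-\theta'|\le(r^2-r'^2)/L$. So the hyperplane bisecting the two points has distance at least $L/2$ from the origin. In the half-space containing $r\theta$ the initial function vanishes. Compare $u$ with its reflection there.
\end{proof}

For large $t$ it follows that $\Omega(t)=\{r<\rho(t,\theta)\}$, where $\rho(t,\cdot)$ is $L$-Lipschitz. Since $(u-1)^+$ is subcaloric, we also have $u\le1+Ct^{-N/2}$.

\subsection{Upper and lower solutions}
A \emph{front} is a function $X(t,z,\theta)$ of $t$, $z\ge0$ and $\theta\in\Sp$, of class $C^1$ in $t$ and $C^2$ in $(z,\theta)$, with $|X_z+1|\le1/2$. Extend it to $z<0$ with slope $-1$, and define $\phi=\phi_X(t,r\theta)$ by $X(t,\phi,\theta)=r$. Thus $X$ is the radius at which $\Psi(t,\phi_X)$ takes the value $\Psi(t,z)$. Implicit differentiation gives $|X_z|\phi_t=X_t$ and
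\begin{gather*}
|\nabla\phi|^2=A:=\frac{1+|\nabla_\theta X|^2/X^2}{X_z^2},\\
|X_z|\Delta\phi=\mathcal D:=AX_{zz}-\frac{N-1}X+\frac1{X^2}\Big(\Delta_\theta X-\frac{2\nabla_\theta X\cdot\nabla_\theta X_z}{X_z}\Big).
\end{gather*}
Define
\[\cE[X]=X_t+kX_z-\mathcal D+\beta X_z(A-1),\qquad\cB[X]=(X_t+kAX_z)|_{z=0}.\]
With $\mathcal N[U]=U_t-\Delta U-f(t,U)$, we obtain
\begin{equation}\label{N}
\mathcal N[\Psi(t,\phi)]=\frac{\Psi_z\,\cE[X]}{|X_z|},\qquad\big(\phi_t-k|\nabla\phi|^2\big)\big|_{\phi=0}=\frac{\cB[X]}{|X_z|}.
\end{equation}
These operators are rational in $X$ and its derivatives, so no further smoothness of $f$ will be needed. For $N=1$ their linearizations at $K-z$ are $\cL$ and $\partial_t-k\partial_z$. The deviation from a planar front is measured by
\[\cF[X]=|X_t-k|+|X_z+1|+|X_{zz}|+\frac{N-1+|\nabla_\theta X|+|\nabla_\theta X_z|}X+\frac{|\Delta_\theta X|}{X^2}.\]

Fix a smooth nondecreasing $q$ with $q=0$ for $z\le M$ and $q=e^{\nu z}$ for $z\ge M+1$. For $\delta\ge0$ put
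\[\Psi^+_\delta=\min\{\Psi+\delta q,1+\delta_*\},\qquad\Psi^-_\delta=\max\big\{\Psi-\delta q,\min\{\Psi,1-\delta_*\}\big\},\]
extended by $0$ to $z\le0$, and set $U^\pm[X,\delta]=\Psi^\pm_\delta(t,\phi_X)$. For small $\delta$ these profiles have the following properties.
\begin{itemize}
\item They satisfy $0\le\pm(\Psi^\pm_\delta-\Psi)\le\delta q$, and they are Lipschitz in $z$ uniformly in $\delta$.
\item They equal $1\pm\delta_*$ where $\delta e^{\nu z}\ge1/2$, and $\sup\Psi^-_\delta<1$ if $\delta>0$.
\item Given $z_1$, they are nondecreasing for $z\le z_1$ once $\delta$ is small enough.
\end{itemize}

\begin{lemma}\label{bar}
There are $\Lambda\ge1$ and $\eta_0,\delta_1>0$ with the following property. Let $\delta(t)\in(0,\delta_1]$ be $C^1$ with $\delta'\ge-\omega\delta$. Suppose that, where $\delta e^{\nu z}\le1$,
\[X>0,\qquad\cF[X]\le\eta_0,\qquad\pm\cE[X]\ge\Lambda\delta-\Lambda^{-1}\delta e^{\nu z},\qquad\pm\cB[X]\ge0.\]
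Then $U^+[X,\delta]$ is an upper solution, respectively $U^-[X,\delta]$ is a lower solution. If the conditions hold only for $z<z_1$, the conclusion holds in $\{\phi_X<z_1\}$.
\end{lemma}
\begin{proof}
For $U=(\Psi\pm\delta q)(t,\phi)$, \eqref{N} gives
\[\pm\mathcal N[U]=\pm\frac{\Psi_z\cE[X]}{|X_z|}+\Big[\delta'q+\delta q'(\phi_t-\Delta\phi)-\delta q''A-\delta qf_u(t,\tilde u)\Big],\]
with $\tilde u$ between $\Psi$ and $U$. Here $\phi_t-\Delta\phi=k+O(\eta_0)$ and $A=1+O(\eta_0)$.

For $z\le M+1$ the bracket is at least $-C\delta$, and the first term is at least $c\Lambda\delta$ if $\Lambda$ is large. For $z\ge M+1$ and $|U-1|\le2\delta_*$, \eqref{const} shows that the bracket is at least $\omega\delta e^{\nu z}$ if $\eta_0$ is small, while the first term is at least $-C\Lambda^{-1}\delta e^{\nu z}$. So $\pm\mathcal N[U]\ge0$ in both regions for large $\Lambda$.

The constant $1+\delta_*$ is an upper solution and $1-\delta_*$ is a lower solution, so truncation preserves the inequality. The truncated function is constant near the origin. On $\{\phi=0\}$, the singular part of $\partial_t\en[U]-\mu\Delta U$ has surface density $\phi_t/|\nabla\phi|-k|\nabla\phi|$, which has the sign of $\cB[X]$.
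\end{proof}

Put $\Gamma=4\Lambda/\omega$. Decrease $\delta_1$ so that $\Gamma\delta_1\le1$, $4\Lambda\delta_1\le\eta_0$, and the profiles are nondecreasing for $z\le M+2$ when $\delta\le\delta_1$. We measure the distance from $u$ to a front by
\[\dd(t;X)=\min\big\{\epsilon+\Gamma\delta:\ \epsilon\ge0,\ 0\le\delta\le\delta_1,\ \ U^-[X-\epsilon,\delta]\le u\le U^+[X+\epsilon,\delta]\text{ at time }t\big\},\]
with $\min\emptyset=\infty$. Comparing supports gives
\begin{equation}\label{supp}
|\rho(t,\theta)-X(t,0,\theta)|\le\dd(t;X).
\end{equation}
If $X=a(\theta)-z$ at time $t$ and $\dd(t;X)\le1$, it follows that
\begin{equation}\label{dprof}
|u(t,r\theta)-\Psi(t,\rho-r)|\le C\,\dd(t;X)\,e^{\nu(\rho-r)}\quad\text{for }r\le\rho.
\end{equation}

\begin{lemma}\label{change}
There is $C_0$ with the following property. Let $z_1\ge M+1$ and $\delta\le\delta_1$, and let $\Psi^\pm_\delta$ be nondecreasing for $z\le z_1+1$. Suppose that at some time $|X'-X|\le1/2$, that $\pm(X'-X)\ge0$ for $z\le z_1$, and that $|X'-X|\le ae^{\nu z}$ for $z\ge z_1$. Then at that time $\pm U^\pm[X,\delta]\le\pm U^\pm[X',\delta+C_0a]$.
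\end{lemma}
\begin{proof}
At a given point let $z=\phi_{X'}$ and $z'=\phi_X$. Then $z-z'$ has the sign of $(X'-X)(z)$ and at most twice its size. If $z\le z_1$, use the monotonicity of the profile. If $z\ge z_1$, then $z'\ge M$ and $|\Psi^\pm_\delta(z')-\Psi^\pm_\delta(z)|\le C_0aq(z)$. Since also $|\Psi^\pm_\delta(z')-1|\le\delta_*$, the claim follows.
\end{proof}

Take $z_1=M+1$ and increase $\epsilon$ by $ae^{\nu(M+1)}$. When $a$ and $\dd(t;X)$ are small, this gives
\begin{equation}\label{conv}
|X'-X|\le\min\{ae^{\nu z},1/4\}\quad\Longrightarrow\quad\dd(t;X')\le\dd(t;X)+Ca.
\end{equation}

\begin{proposition}\label{rough}
For large $t$, $|\rho-R|\le C$ and $\dd(t;R-z)\le C$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that $|u-1|\le\varepsilon$ for $t\ge C_\varepsilon$ and $|x|\le R(t)-C_\varepsilon$.
\end{proposition}
\begin{proof}
For $t\ge t_0$ define
\[R_\pm'=k+\kappa P\pm2\Lambda\delta,\qquad P=-(N-1)/R_\pm,\qquad\delta=R_\pm^{-3/2},\]
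and $X=R_\pm-z+\chi P\,\zeta(z-2\nu^{-1}\log R_\pm)$. Where $\delta e^{\nu z}\le1$,
\begin{align*}
\cE[X]&=\pm2\Lambda\delta+P(\cL\chi+\kappa-1)+O_*(R_\pm^{-2}),\\
\cB[X]&=\pm2\Lambda\delta+P\big(\kappa-k\chi_z(t,0)\big)+O(R_\pm^{-2}).
\end{align*}
The middle terms vanish by \eqref{cell}. So Lemma \ref{bar} applies if $R_\pm(t_0)\ge R_0$, with $R_0$ independent of $t_0$.

Take $R_-(t_0)=R_0$. The lower solution is initially supported in $\overline B_{R_0}$ and bounded by a constant less than $1$ that is independent of $t_0$. It thus lies below $u(t_0)$ for large $t_0$. Also $u(t_0)\le1+\delta_*$, so the upper solution lies above $u(t_0)$ if $R_+(t_0)$ is large. By Lemma \ref{comp} the ordering persists.

The functions $R$ and $R_\pm$ all equal $K+O(\log t)$. Hence $(R_\pm-R)'=O(t^{-3/2})$, and $|\rho-R|\le C$. For fixed $z$ and large $t$, the lower solution and Lemma \ref{refl} give $u\ge\Psi(t,z)-\delta(t)q(z)$ for $|x|\le R_--z-1$. This proves the last assertion. Since $\sup\Psi^-_{\delta_1}<1$, a pair $(\epsilon,\delta_1)$ with a fixed large $\epsilon$ is then allowed in the definition of $\dd(t;R-z)$.
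\end{proof}

\subsection{A contraction estimate}
We say that a front has \emph{flatness} $\eta$ and \emph{defect} $\tau>0$ on a time interval if, wherever $\tau e^{\nu z}\le1$,
\[K/2\le X\le2K,\qquad\cF[X]\le\eta,\qquad|\cE[X]|\le\tau e^{\nu z},\qquad|\cB[X]|\le\tau.\]

\begin{proposition}\label{contr}
Given $D_*>0$ there are $S,C_1,\ell_0$, and for each $\ell\ge\ell_0$ there are $c_*,\eta_1\in(0,1)$ and $t_*$, such that the following holds. Let $t_0\ge t_*$, let $X$ have flatness $\eta_1$ and defect $\tau\le\eta_1$ on $[t_0,t_0+S]$, and let $\dd(t_0;X)\le D$ with $0<D\le D_*$.
\begin{itemize}
\item[(a)] For $t_0\le t\le t_0+S$ we have $\dd(t;X)\le(1+C_1/t_0)D+C_1\tau$. Only the values of $X$ on $[t_0,t]$ are needed for this.
\item[(b)] There is $\psi\in C^\infty(\Sp)$ with $|\nabla_\theta^j\psi|\le C_1c_*D(t_0/\ell)^j$ for $0\le j\le4$ and
\[\dd(t_0+S;X+\psi)\le(1-c_*)D+C_1\tau.\]
\end{itemize}
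\end{proposition}

It is essential in Section 4 that $S$ and $C_1$ do not depend on $\ell$.

\begin{proof}
Put $l=2D_*+5$ and fix $z_1\ge\max\{2l,M+1\}$ with $4\Gamma C_0e^{-\nu z_1}\le1$. Set
\[S=1+e^{\lambda z_1},\qquad t_1=t_0+S,\qquad Y=\zeta(z-z_1)\,(e^{\lambda z}+t-t_1).\]
Fix $\lambda$ so large that $e^{-\omega S}\le1/2$ and
\begin{equation}\label{Y}
\cL Y\le-1\ \text{ for }0\le z\le z_1,\qquad(Y_t-kY_z)|_{z=0}\le-1.
\end{equation}
Note that $Y(t_0+1,z)\le0$ for $z\le z_1$, and $Y(t_1,z)\ge\zeta(z-z_1)$. The remaining constants are chosen in the order $C_2,\ell,c_*,\eta_1,t_*$, where $C_2$ appears in Step 1.

\textbf{Step 1.} \emph{Proof of} (a).
Let $(\epsilon,\delta_0)$ realize $\dd(t_0;X)$. Put $\gamma=0$ for (a) and $\gamma=8c_*D$ for (b). Define
\begin{gather*}
\hat\delta=\max\{\delta_0,\,C_2(\tau+D/t_0+\gamma/\ell)\}\le\delta_1,\qquad\delta(t)=\hat\delta e^{-\omega(t-t_0)},\\
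\xi(t)=\epsilon+2\Lambda\int_{t_0}^t\delta,\qquad X^\pm=X\pm\xi.
\end{gather*}
Then $\xi\le D+\Gamma\hat\delta\le D_*+1$. If $C_2$ is large in terms of $S$, and $t_0$ is large, then $\delta\ge\tau$ and
\begin{equation}\label{margin}
|\cE[X^\pm]\mp2\Lambda\delta|\le(\tau+C\xi/t_0)e^{\nu z}\le\Lambda^{-1}\delta e^{\nu z},\qquad|\cB[X^\pm]\mp2\Lambda\delta|\le\Lambda^{-1}\delta
\end{equation}
where $\delta e^{\nu z}\le1$. Lemmas \ref{bar} and \ref{comp} give
\begin{equation}\label{trap}
U^-[X^-,\delta]\le u\le U^+[X^+,\delta]\quad\text{on }[t_0,t_1].
\end{equation}
Moreover $\xi+\Gamma\delta=\epsilon+\frac\Gamma2(\hat\delta+\delta)\le\epsilon+\Gamma\hat\delta$. This proves (a). It also gives $\dd(t_1;X)\le\epsilon+\frac34\Gamma\hat\delta$.

\textbf{Step 2.} \emph{A reduction.}
For large $\ell$ and $t_0$ we have $\Gamma(\hat\delta-\delta_0)\le\Gamma C_2\tau+\gamma/8$. So the inequality in (b) follows from
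\begin{equation}\label{goal}
\dd(t_1;X+\psi)\le D+\Gamma(\hat\delta-\delta_0)-\gamma/4.
\end{equation}
If this fails for $\psi=0$, Step 1 shows that $\epsilon+\Gamma\delta_0-\Gamma\hat\delta/4>D-\gamma/4$. We may therefore assume that
\begin{equation}\label{small}
\Gamma\hat\delta<\gamma,\qquad\epsilon\ge D-2\gamma\ge D/2.
\end{equation}
In particular $\hat\delta$ is as small as we wish if $c_*$ is small.

\textbf{Step 3.} \emph{A gain in the interior.}
Let $V^\pm=\Psi(t,\phi_{X^\pm})$, and consider the shell $|\phi_X-z_1|<l$. There $\phi_{X^-}>1$, so $u$ is positive and classical. By \eqref{trap} and \eqref{margin}, the functions $w^\pm=\pm(V^\pm-u)+C\hat\delta$ satisfy, in the shell,
\[w^\pm\ge0,\qquad|w^\pm_t-\Delta w^\pm|\le C(w^\pm+\hat\delta),\qquad w^++w^-\ge c\epsilon.\]
Let $E$ be the set of $\theta$ for which $w^-\ge w^+$ at the point of the ray $\R_+\theta$ with $t=t_0+\frac12$ and $\phi_X=z_1$. Let $G$ be the mollification of $\mathbf 1_E$ over caps of radius $\ell/t_0$, or $G=\mathbf 1_E$ if $N=1$. Then $0\le G\le1$ and $|\nabla_\theta^jG|\le C(t_0/\ell)^j$ for $j\le4$.

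In the shell, such a cap has diameter at most $C\ell$, and $\phi_X$ is uniformly Lipschitz in $(t,x)$. So Harnack chains whose length depends only on $\ell$ and $D_*$ give, for $t_0+1\le t\le t_1$ and $|\phi_X-z_1|\le l-1$,
\begin{equation}\label{gain}
u-V^-\ge c_\ell D\ \text{ where }G>0,\qquad V^+-u\ge c_\ell D\ \text{ where }G<1.
\end{equation}
Here $c_\ell>0$ is independent of $c_*$. The error $C_\ell\hat\delta$ in the Harnack inequality has been absorbed using \eqref{small} and the smallness of $c_*$.

\textbf{Step 4.} \emph{The gain reaches the free boundary.}
On $[t_0+1,t_1]$ put $\tilde X^-=X^-+\gamma GY$ and $\tilde X^+=X^+-\gamma(1-G)Y$. We claim that \eqref{trap} holds on this interval with $\tilde X^\pm$ in place of $X^\pm$. The two cases are symmetric, so consider $\tilde U=U^-[\tilde X^-,\delta]$ and write $z=\phi_{\tilde X^-}$.

Where $z\ge z_1+1$ or $G=0$, nothing has changed. Where $|z-z_1|\le1$ and $G>0$, \eqref{gain} gives $\tilde U\le V^-+C\gamma\le u$ for small $c_*$. Thus $\tilde U\le u$ where $z\ge z_1-1$. At $t=t_0+1$ the same holds for $z\le z_1$, because $Y\le0$ and the profile is monotone there. Finally, for $0\le z\le z_1$,
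\[\cE[\tilde X^-]-\cE[X^-]=\gamma G\big(\cL Y+O(\eta_1+\gamma)\big)+O(\gamma/\ell),\]
where the last term collects the derivatives of $G$. The same formula holds for $\cB$ with $Y_t-kY_z$ in place of $\cL Y$. The implied constants are independent of $C_2$ and $\ell$. By \eqref{Y}, both differences are at most $C\gamma/\ell$, and this is at most $\Lambda\delta$ for large $C_2$. By \eqref{margin} and Lemma \ref{bar}, $\tilde U$ is a lower solution in $\{z<z_1\}$. Now apply Lemma \ref{comp} on successive short time intervals, in domains whose inner boundary stays in $\{z_1-1<z<z_1\}$. This proves the claim.

At $t=t_1$ we apply Lemma \ref{change} twice. First, with $z_1+1$ and $a=0$, we replace $Y$ by $\zeta(z-z_1)$. Then, with $z_1$ and $a=\gamma e^{-\nu z_1}$, we replace $\zeta(z-z_1)$ by $1$. With $\psi=\gamma(G-\frac12)$, the resulting fronts are $X+\psi\pm(\xi-\gamma/2)$. Hence
\[\dd(t_1;X+\psi)\le\epsilon+\Gamma\hat\delta-\gamma/2+\Gamma C_0\gamma e^{-\nu z_1},\]
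which gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(ii)}
Let $(\tilde k,\tilde\Psi)$ solve \eqref{SW}. By the strong maximum principle, $\tilde\Psi>0$ for $z>0$. Put $\tilde K=\int_0^t\tilde k$ and $\tilde u=\tilde\Psi(t,\tilde K(t)-x)$.

The proof of Proposition \ref{contr} applies to $\tilde u$, with $r=x$ ranging over $\R$, a single direction $\theta$, and the exact fronts $K+a-z$ with $a$ constant. There is no curvature and no origin, so the terms $\tau$ and $D/t_0$ and the restrictions on $t_0$ and on the size of $X$ disappear. Lemma \ref{comp} is used on intervals at whose left end the barriers equal $1\pm\delta_*$ and $|\tilde u-1|\le\delta_*$.

By the uniform limit in \eqref{SW}, $\dd(t_0;\tilde K(t_0)-z)\le D_*$ for some $D_*$ and all $t_0$. Starting from $t_0=t-nS$, we find $a_n$ with $\dd(t;K+a_n-z)\le(1-c_*)^nD_*$. By \eqref{dprof}, $\tilde\Psi(t,\cdot)=\Psi(t,\cdot)$, and so $\tilde k=k$. Lemma \ref{Lbeta} gives $\Psi_z>0$. \qed

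\subsection{Proof of Theorem \ref{T2}}
Let $t_n=t_0+nS$ with $t_0$ large. For bounded $a:\mathbb S^0\to\R$, the front $K+a-z$ has flatness $0$ and defect $\tau_n=e^{-\nu K(t_n)/4}$ on $[t_n,t_{n+1}]$. Propositions \ref{rough} and \ref{contr}(b) give $a_n$ with
\[\dd(t_n;K+a_n-z)\le D_n,\qquad D_{n+1}=(1-c_*)D_n+C_1\tau_n,\qquad|a_{n+1}-a_n|\le CD_n.\]
The $a_n$ stay bounded by \eqref{supp} and Proposition \ref{rough}. So $D_n\to0$ and $a_n$ converges, both exponentially. Part (a), \eqref{supp} and \eqref{dprof} give the estimates for $h$ and $u$.

As in Section 2.1, $h'$ is bounded, so $u(t,h(t)-\cdot)-\Psi(t,\cdot)$ is bounded in $C^{3/2}([0,1])$. By interpolation its derivative at $0$ decays exponentially. This gives the estimate for $h'-k$, with a smaller $\omega_0$. Uniform convergence follows from the weighted estimate and the last part of Proposition \ref{rough}.

Under the hypotheses of \cite{DM} we have $1-\Psi\le Ce^{-cz}$ by \cite[Lemma 2.7]{DM}, and $u\le1+Ce^{-ct}$ by comparison with $w'=f(t,w)$. The weighted estimate is exponentially small for $h-x\le\omega_0t/(2\nu)$. For larger $h-x$, Lemma \ref{refl} then shows that both $u$ and $\Psi$ are exponentially close to $1$. \qed

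\section{Precise propagation profile in higher dimensions}

Now $N\ge2$, and $\|\cdot\|$ is the supremum norm on $\Sp$.

\subsection{Convergence of the profile}

\begin{lemma}\label{first}
For every large $t$ there is a smooth $a(\theta)$ with $\dd(t;a-z)\le C/t$.
\end{lemma}
\begin{proof}
We first show that a front $a(\theta)-z$ at bounded distance from $u$ can be regularized at the cost $C/t$. Let $(\epsilon,\delta)$ realize the distance. Increase $\delta$ to at least $1/t$, so that both barriers are constant for $r\le2R/3$. Put
\[\hat a(\theta)=\min_{\theta'}\{a(\theta')+L|\theta-\theta'|\}\le a(\theta).\]
By Lemma \ref{refl}, the upper bound for $u$ remains true with $\hat a$ in place of $a$. By the same lemma with $\theta'=\theta$, the lower bound remains true when $a$ is decreased by a bounded amount. Let $\tilde a$ be the mollification of the $L$-Lipschitz function $\hat a$ at scale $1/t$. Then
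\[\dd(t;\tilde a-z)\le\dd(t;a-z)+C/t,\qquad|\nabla_\theta\tilde a|\le C,\qquad|\nabla^2_\theta\tilde a|\le Ct.\]

Do this at each time $t_n=t_0+nS$. The front $K(t)-K(t_n)+\tilde a-z$ has flatness and defect $C/t_n$ on $[t_n,t_{n+1}]$. Starting from Proposition \ref{rough} at a large $t_0$, Proposition \ref{contr}(b) gives distances at most $D_n$, with $D_{n+1}=(1-c_*)D_n+C/t_n$. So $D_n\le C/t_n$, and part (a) covers the intermediate times.
\end{proof}

With \eqref{dprof} this proves \eqref{prof}. Uniform convergence then follows from Proposition \ref{rough}.

\subsection{Approximate fronts of high order}
Let $J_i$ be the standard rotation fields on $\Sp$, so that $\sum J_i^2=\Delta_\theta$ and $\sum(J_iv)^2=|\nabla_\theta v|^2$. Write $J^I$ for a product of $|I|$ of them. Let
\[H(t',t)=\exp\Big(\Delta_\theta\int_{t'}^t\kappa R^{-2}\Big).\]
This operator commutes with each $J_i$ and is a contraction for $\|\cdot\|$. Since $\inf\kappa>0$, the usual heat estimates give
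\begin{equation}\label{heat}
\|J^IH(t',t)v\|\le C_IT^{|I|}(t-t')^{-|I|/2}\|v\|\qquad(T\le t'<t\le2T).
\end{equation}

We consider families of functions indexed by all large $T$. For $p\ge0$, write $v=O_p(T^{-a})$ if
\[\|J^Iv\|\le C_IT^{-a+(|I|-p)^+/2}\quad\text{for every }I,\]
uniformly in $t\in[T,2T]$ when $v$ depends on $t$. By the Leibniz rule, $O_p(T^{-a})\,O_p(T^{-a'})=O_p(T^{-a-a'})$. Each $J_i$ costs at most a factor $T^{1/2}$. Call $\sigma$ \emph{$p$-admissible} if $\sigma$ and all $J_i\sigma$ are $O_p(1)$.

Given $\sigma$, introduce the variables
\[y_0=1/R,\qquad y_\emptyset=\sigma/R,\qquad y_I=R^{-|I|}J^I\sigma\quad(|I|\ge1),\]
with weights $2$, $2$ and $|I|+1$. If $\sigma$ is $p$-admissible, a monomial of weight $w$ is $O_p(T^{-w/2})$ on $[T,2T]$.

Fix an integer $m\ge5$ and put $\zeta_m=\zeta(z-m\nu^{-1}\log t)$. On the support of $\zeta_m$, a factor $O_*(1)$ is at most $T^{o(1)}$.

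\begin{lemma}\label{approx}
There is a polynomial $W_4(t,z,y)$, with terms of weight at least $4$ and coefficients as in Lemma \ref{Lcell} (so vanishing at $z=0$), such that
\[\cX[\sigma]=R-z+\sigma+\zeta_mW,\qquad W=\chi\Big(\frac{\Delta_\theta\sigma}{R^2}-\frac{N-1}R\Big)+W_4,\]
has the following property. Every $p$-admissible family $\sigma_T(\theta)$ has a $p$-admissible extension $\sigma(t,\theta)$ to $[T,2T]$, constructed independently of $p$, with $\sigma(T)=\sigma_T$ and
\begin{gather}
\sigma(t)=H(T,t)\sigma_T+O_p(T^{-1}),\label{ext}\\
|\cE[\cX[\sigma]]|+|\cB[\cX[\sigma]]|=O_*(T^{-m})\quad\text{for }e^{\nu z}\le T^m.\label{res}
\end{gather}
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{The polynomials.}
We look for $W$ together with an evolution law $\sigma_t=Q(t,y)$, where $Q=\kappa\sum y_{ii}+Q_4$ and $Q_4$ has terms of weight at least $4$. Treat the $y$ as independent variables. The derivatives $\partial_i=R^{-1}J_i$ and $\partial_t$ act on them by
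\begin{gather*}
\partial_iy_0=0,\qquad\partial_iy_\emptyset=y_0y_i,\qquad\partial_iy_I=y_{iI},\\
\partial_ty_0=-R'y_0^2,\qquad\partial_ty_\emptyset=y_0(Q-R'y_\emptyset),\qquad\partial_ty_I=\partial^IQ-|I|R'y_0y_I,
\end{gather*}
with $R'=k-(N-1)\kappa y_0$. So $\partial_i$ raises the weight of a monomial by at least $1$, and $\partial_t$ raises it by at least $2$.

For $X=R-z+\sigma+W$, both $\cE$ and $\cB$ are polynomials in $y$ with coefficients in $\cS$, divided by powers of $X_z=-1+W_z$ and of $X/R=1-zy_0+y_\emptyset+y_0W$. Expand them as power series in $y$. With $P=\sum y_{ii}-(N-1)y_0$, their terms of weight at most $3$ are $P(\cL\chi+\kappa-1)$ and $P(\kappa-k\chi_z(t,0))$. These vanish by \eqref{cell}.

Let $\pi$ be a monomial of weight $w\ge4$. Adding $\tilde\chi(t,z)\pi$ to $W$ and $\tilde\kappa(t)\pi$ to $Q$, with $\tilde\chi(t,0)=0$, changes $\cE$ and $\cB$ by
\[(\cL\tilde\chi+\tilde\kappa)\pi\qquad\text{and}\qquad\big(\tilde\kappa-k\tilde\chi_z(t,0)\big)\pi,\]
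plus terms of weight greater than $w$. Only $\tilde\kappa,\tilde\chi,\tilde\chi_t,\tilde\chi_z,\tilde\chi_{zz}$ enter the new coefficients. By Lemma \ref{Lcell} we can therefore remove, in order of weight, the finitely many terms of weight less than $2m$. This defines $W_4$ and $Q_4$.

Now let $\sigma$ be $p$-admissible with $\sigma_t-Q=O_p(T^{-m})$. For $e^{\nu z}\le T^m$ we have $\zeta_m=1$, and the two denominators are close to $\pm1$. The numerators have weight at least $2m$, and the error in the evolution law changes $X_t$ by $O_*(T^{-m})$. So \eqref{res} holds.

\textbf{Step 2.} \emph{The extension.}
Let $\sigma^0=H(T,t)\sigma_T$ and
\[\sigma^{j+1}(t)=\sigma^0(t)+\int_T^tH(t',t)\,Q_4\big(t',y[\sigma^j]\big)\,dt'.\]
On $p$-admissible functions $Q_4=O_p(T^{-2})$. So each $\sigma^j$ is $p$-admissible and satisfies \eqref{ext}. If $\sigma^j-\sigma^{j-1}=O_p(T^{-a})$, the two values of $Q_4$ differ by $O_p(T^{-a-3/2})$, and hence $\sigma^{j+1}-\sigma^j=O_p(T^{-a-1/2})$. Thus $\sigma=\sigma^{2m}$ satisfies $\sigma_t-Q=O_p(T^{-m})$.
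\end{proof}

The shifts supplied by Proposition \ref{contr} oscillate too fast to be admissible. We add them to first order only, by setting
\[\cX[\sigma;v]=\cX[\sigma]+v+\zeta_m\chi R^{-2}\Delta_\theta v.\]
If $\sigma$ and $T^{a'}v$ are $0$-admissible at some time in $[T,2T]$, with $a'\ge0$, then at that time
\begin{equation}\label{absorb}
\cX[\sigma+v]-\cX[\sigma;v]=\zeta_m\,O_*(T^{-2-a'}),
\end{equation}
because only $W_4$ contributes to the difference.

\begin{lemma}\label{pert}
Let $\sigma$ be the extension of a $0$-admissible family. Let $v$ solve $v_t=\kappa R^{-2}\Delta_\theta v$ on $[t',2T]\subset[T,2T]$, and put $\nn_j=T^{-j}\max_{|I|=j}\|J^Iv(t')\|$. Suppose $\nn_0=O(1)$ and $\nn_1,\dots,\nn_4=O(1/T)$. Then on $[t',2T]$ the front $\cX[\sigma;v]$ has flatness $o(1)$ and defect
\[C\nn_4+C'\big(T^{-m}+T^{-2}\nn_0+T^{-1}(\nn_1+\dots+\nn_4)\big).\]
Here $C$ depends only on $N$ and the semi-wave, while $C'$ may depend on the assumed bounds.
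\end{lemma}
\begin{proof}
The norms $\|J^Iv(t)\|$ do not increase. Put $P=R^{-2}\Delta_\theta v$ and $Z=v+\chi P$, and work where $e^{\nu z}\le T^m$. Every $X$ on the segment from $\cX[\sigma]$ to $\cX[\sigma]+Z$ satisfies $X=R+O_*(1)$ and $\cF[X]=O_*(1/T)$. On this segment the partial derivatives of $\cE$ are as follows:
\begin{itemize}
\item in $X_t$, $X_z$ and $X_{zz}$ they are $1$, $k-2\beta+O_*(1/T)$ and $-1+O_*(1/T)$;
\item in $\Delta_\theta X$ it is $-R^{-2}+O_*(T^{-3})$;
\item in $X$, $\nabla_\theta X$ and $\nabla_\theta X_z$ they are $O_*(T^{-2})$.
\end{itemize}
Up to terms covered by $C'$, the change in $\cE$ is therefore
\[\cL Z-R^{-2}\Delta_\theta Z=P(\cL\chi+\kappa-1)+\chi\big((\kappa-1)R^{-4}\Delta_\theta^2v-2R'P/R\big).\]
The first term vanishes, and the second is $O_*(\nn_4+\nn_2/T)$. In the same way, the change in $\cB$ is $P(\kappa-k\chi_z(t,0))=0$ up to terms covered by $C'$.
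\end{proof}

\subsection{Approximation of the solution to high order}

\begin{proposition}\label{high}
There is a $0$-admissible family $\sigma_T$ with $\dd(T;\cX[\sigma_T])=O(T^{2-m})$.
\end{proposition}
\begin{proof}
We prove the statement with $O(T^{-a})$ in place of $O(T^{2-m})$ for $a=1,\frac54,\frac32,\dots,m-2$ in turn. Each step constructs the new family at time $2T$, for all large real $T$. We use Proposition \ref{contr} with $D_*=1$ at the times $t_n=T+nS$. When part (a) is iterated over $[T,2T]$, the product of the factors $1+C_1/t_n$ is bounded.

\textbf{Step 1.} \emph{The case $a=1$.}
The function $\rho(T,\cdot)-R(T)$ is bounded and $L$-Lipschitz. Let $\sigma$ be the extension of the zero family, and put
\[v(t)=H(T,t)\,e^{T^{-2}\Delta_\theta}\big(\rho(T,\cdot)-R(T)\big).\]
By Lemma \ref{first}, \eqref{supp} and \eqref{conv}, $\dd(T;\cX[\sigma;v])\le C/T$. At time $t_n$ the heat estimates give $\nn_0\le C$ and $\nn_j\le CT^{-1}(1+n)^{-(j-1)/2}$ for $j\ge1$. So the defect on $[t_n,t_{n+1}]$ is $C\big(T^{-1}(1+n)^{-3/2}+T^{-2}\big)$. These numbers sum to $O(1/T)$, and Proposition \ref{contr}(a) gives $\dd(2T;\cX[\sigma;v])\le C/T$. By \eqref{heat}, $v(2T)$ is $0$-admissible. By \eqref{absorb} and \eqref{conv}, the family $\sigma(2T)+v(2T)$ has the required property.

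\textbf{Step 2.} \emph{From $a$ to $a+\frac14$: contraction.}
Suppose $\dd(T;\cX[\sigma_T])\le D_0:=C_3T^{-a}$ with $1\le a<m-2$, and let $\sigma$ be the extension of $\sigma_T$. Let $\ell$ be large, let $c_*=c_*(\ell)$, and put
\[D_n=D_0(1+n/n_0)^{-5/4},\qquad n_0=\max\{\ell^2,3/c_*\}.\]
Then $D_{n+1}\ge(1-c_*/2)D_n$ and $\sum D_n\le5n_0D_0$. In this step $C$ is independent of $\ell$. We have
\begin{equation}\label{sum}
\sum_{i<n}D_i(\ell^2+n-i)^{-5/4}\le C\ell^{-1/2}D_n.
\end{equation}
Indeed, if $i\ge n/2$ or $n\le n_0$, then $D_i\le3D_n$, and $\sum_{j\ge1}(\ell^2+j)^{-5/4}\le4\ell^{-1/2}$. If $n>n_0$, the terms with $i<n/2$ sum to at most $Cn_0n^{-5/4}D_0\le Cn_0^{-1/4}D_n$.

As long as $t_n\le3T/2$, we construct functions $\psi_i$ such that
\begin{equation}\label{ind}
\dd(t_n;\cX[\sigma;v_n])\le D_n,\qquad v_n(t):=\sum_{i<n}H(t_{i+1},t)\psi_i.
\end{equation}
This holds for $n=0$. Suppose it holds for $n$, with each $\psi_i$ given by Proposition \ref{contr}(b) for $D=D_i$. The bounds on $\psi_i$ and \eqref{heat} show that, for $v_n$ at time $t_n$,
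\[\nn_j\le Cc_*\sum_{i<n}D_i(\ell^2+n-i)^{-j/2}\qquad(0\le j\le4).\]
In particular $\nn_j=O(T^{-a})$ uniformly in $n$, so Lemma \ref{pert} applies. Since $\ell^2+n-i\le2T$, both $T^{-2}$ and $T^{-1}(\ell^2+n-i)^{-1/2}$ are at most $CT^{-1/4}(\ell^2+n-i)^{-5/4}$. Also $T^{-m}=o(D_n)$ uniformly in $n$. By \eqref{sum}, for $T$ large in terms of $\ell$, the front $\cX[\sigma;v_n]$ has defect
\begin{equation}\label{taun}
\tau_n=Cc_*\ell^{-1/2}D_n\quad\text{on }[t_n,2T].
\end{equation}

Let $\psi_n$ be given by Proposition \ref{contr}(b) for this front. At time $t_{n+1}$,
\[|\cX[\sigma;v_{n+1}]-\cX[\sigma;v_n]-\psi_n|=|\zeta_m\chi R^{-2}\Delta_\theta\psi_n|\le Cc_*\ell^{-2}D_ne^{\nu z},\]
and this difference is uniformly small. By \eqref{conv},
\[\dd(t_{n+1};\cX[\sigma;v_{n+1}])\le(1-c_*+Cc_*\ell^{-1/2})D_n\le D_{n+1},\]
provided $\ell$ is fixed large enough. This proves \eqref{ind}.

\textbf{Step 3.} \emph{From $a$ to $a+\frac14$: smoothing.}
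Let $n$ be the last index with $t_n\le3T/2$, and let $v=v_n$. Then $D_n=O(T^{-a-5/4})$. Applying Proposition \ref{contr}(a) $O(T)$ times with the defect \eqref{taun}, we obtain
\[\dd(2T;\cX[\sigma;v])=O(T^{-a-1/4}).\]
Since $\|v(t_n)\|=O(T^{-a})$, \eqref{heat} gives $v(2T)=O_0(T^{-a})$. So \eqref{absorb} holds at time $2T$ with $a'=a-\frac12$. By \eqref{conv}, the $0$-admissible family $\sigma(2T)+v(2T)$ has the required property with exponent $a+\frac14$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T3}}
Let $\sigma_T$ be the family of Proposition \ref{high}, and let $\sigma$ be its extension to $[T,2T]$. By \eqref{res}, Proposition \ref{contr}(a) and \eqref{supp},
\begin{equation}\label{close}
\|\rho(t,\cdot)-R(t)-\sigma(t)\|\le CT^{2-m}\qquad(T\le t\le2T).
\end{equation}

\textbf{Step 1.} \emph{The family $\sigma_T$ is bounded in $C^{2m-8}(\Sp)$.}
By \eqref{close} for $T$ and for $2T$, $\|\sigma_{2T}-\sigma(2T)\|\le CT^{2-m}$. This difference is also $O_0(1)$. Interpolation with derivatives of very high order shows that it is $O_0(T^{3-m})$, and hence $O_p(T^{-1})$ for $p\le2m-8$.

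Suppose $\sigma_T$ is $p$-admissible for such a $p$. Then \eqref{ext} gives $\sigma_{2T}=H(T,2T)\sigma_T+O_p(T^{-1})$, and so
\[\|J^I\sigma_{2T}\|\le\|J^I\sigma_T\|+C_IT^{-1+(|I|-p)^+/2}.\]
Summing over $T/2,T/4,\dots$, down to a fixed dyadic interval, gives
\[\|J^I\sigma_T\|\le C_IT^{(|I|-p-3/2)^+/2}.\]
Thus $\sigma_T$ is $(p+\frac12)$-admissible. Induction from $p=0$ proves the claim.

\textbf{Step 2.} \emph{Convergence.}
Since $m\ge5$, $\|\Delta_\theta\sigma_T\|\le C$. So $\|H(T,t)\sigma_T-\sigma_T\|\le C/T$ on $[T,2T]$. By \eqref{ext} and \eqref{close}, $\rho-R$ varies by at most $C/T$ over $[T,2T]$, uniformly in $\theta$. Summing over dyadic intervals shows that $\rho-R$ has a uniform limit $s$, and that \eqref{main} holds. Also $\sigma_T\to s$ uniformly, so $s\in C^{2m-9}$ by Step 1. The function $s$ does not depend on $m$, and hence $s\in C^\infty$.

\textbf{Step 3.} \emph{The periodic case.}
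By Theorem \ref{T1}(ii) and Lemma \ref{Lcell}, $k$ and $\kappa$ are periodic and $0<\bar\kappa<1$. Integration by parts gives $\int_t^\infty(\kappa-\bar\kappa)/R=O(1/t)$. From \eqref{R} we obtain first $R=\bar kt+O(\log t)$, and then $R=\bar kt-c_N\log t+O(1)$. Hence
\[\frac{(N-1)\bar\kappa}{R}=\frac{c_N}t+\frac{c_N^2}{\bar k}\,\frac{\log t}{t^2}+O(t^{-2}).\]
Integrating \eqref{R} once more gives
\[R=K-c_N\log t+\text{const}+\frac{c_N^2}{\bar k}\,\frac{\log t}t+O(1/t).\]
Together with \eqref{main}, this is \eqref{per}. \qed

\end{document}
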